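\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\def\qed{\hfill\mbox{$\Box$}\medskip}
\begin{document}
\begin{Large}
\centerline{\bf Euclid's argument suffices to write multiples of $4$}
\centerline{\bf as sums of seven cubes}
\end{Large}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace*{4ex}

\begin{quote}
{\bf Abstract.} Boklan and Elkies showed that seven nonnegative cubes
suffice for all but four positive multiples of~$4$. We give a simpler proof.
Their explicit estimates for primes in progressions and their computer search
are replaced by Euclid's argument and a list of thirty primes below $10^4$.
\end{quote}

{\large\bf 1 Introduction}

Waring's claim of 1770 that nine nonnegative cubes suffice for every
positive integer was established by Wieferich and Kempner.
Linnik~\cite{Linnik} showed that seven suffice for all large integers.
Much earlier, Jacobi~\cite{Jacobi} had observed in a table computed by Dase
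that the only numbers up to $12000$ needing more than seven are
\begin{equation}\label{eq:exc}
\begin{gathered}
15,\ 22,\ 23,\ 50,\ 114,\ 167,\ 175,\ 186,\ 212,\\
231,\ 238,\ 239,\ 303,\ 364,\ 420,\ 428,\ 454.
\end{gathered}
\end{equation}
This list is now known to be complete. Boklan and Elkies~\cite{BE} treated
the multiples of~$4$, Elkies~\cite{Elkies} the other even numbers, and
Siksek~\cite{Siksek} the odd numbers. Both later papers rely on the first
for the following result, which we prove here.

{\bf Theorem.} {\em A positive integer divisible by $4$ is a sum of seven
nonnegative cubes unless it is $212$, $364$, $420$ or $428$.}

We quote two facts: a classical result on a ternary form, and the
verification of an initial range.
\begin{itemize}
\item[(A)] Every positive integer that is neither of the form $8k+1$ nor of
the form $9^j(9k+6)$, with $j,k\ge0$, equals $2X^2+2Y^2+3Z^2$ for some
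integers $X,Y,Z$ \cite[\S58, Table~5]{Dickson}.
\item[(B)] The positive integers up to $10^{34}$ that are not sums of seven
nonnegative cubes are those in~(\ref{eq:exc}). Beyond Dase's table this comes
from \cite[pp.~433--434]{DHL}; see \cite[p.~60]{Ram} or \cite[\S1]{Siksek}.
\end{itemize}
The proof in \cite{BE} uses (A), and uses (B) with the older bound
$2.5\cdot10^{26}$ of~\cite{BRZ}. The larger bound serves only to shorten our
list of primes; the closing Remark shows how to manage with the older one.

That proof also needs an auxiliary prime lying in a short interval and in a
prescribed class mod~$72$. This is its deepest step. It rests on the explicit
prime number theorem for progressions of Ramar\'e and Rumely~\cite{RR},
hence on computations of zeros of Dirichlet $L$-functions, and on
computer-generated chains of primes reaching $10^{10}$.
Elkies~\cite{Elkies} observed that a product of distinct primes
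$\equiv5\bmod6$ serves as well as a prime, and he adjusted its residue class
with a factor taken from a narrow cluster. He still needed \cite{RR} and a
computer search to supply the remaining factor.

We borrow both of Elkies's devices. The new point is that once the divisors
of a single integer are suitably dense in a long enough interval, that
interval can be extended indefinitely, and even the very sparse primes
produced by Euclid's argument are enough to extend it. The extension step is
the one familiar from integers with dense divisors \cite[Lemma~2.2]{Ten}.

Sections 2--4 present the construction of \cite{BE}, with the same identity
and quadratic form, in a shorter version that has no auxiliary
factor~$\beta$. Everything needed from it is proved in full.
Section~5 contains the new argument.

\vspace*{2ex}
{\large\bf 2 A six cube identity}

The pairing of cubes in the next lemma goes back to Maillet
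(see \cite[\S1]{Siksek}); the coefficients $4,4,6$ are those of~\cite{BE}.

{\bf Lemma 1.} {\em Let $m>0$, $y\ge0$ and $X,Y,Z$ be integers, and suppose
that $Q=2X^2+2Y^2+3Z^2$ is at most $32m^2$. If
\begin{equation}\label{eq:n}
n=2y^3+172m^3+3mQ,
\end{equation}
then $4n$ is a sum of seven nonnegative cubes.}

{\em Proof}\/: None of $|X|,|Y|,|Z|$ exceeds $4m$, so the six integers
$4m\pm X$, $4m\pm Y$, $6m\pm Z$ are nonnegative. Their cubes add up to
$$
2(4^3+4^3+6^3)m^3+6m(4X^2+4Y^2+6Z^2)=688m^3+12mQ.
$$
Adding $(2y)^3$ gives $4n$.\qed

\vspace*{2ex}
{\large\bf 3 Strategy}

Call a positive integer {\em admissible}\/ if it is a product of distinct
primes congruent to $5\bmod6$.

{\bf Proposition 1.} {\em If $m$ is admissible and $n$ is an integer with
$226m^3\le n\le268m^3$, then (\ref{eq:n}) has an integer solution with
$y\ge0$ and $0<Q\le32m^2$.}

{\em Proof}\/: The map $y\mapsto2y^3$ permutes the residues modulo $3$ and
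modulo each prime $\equiv5\bmod6$, hence also modulo $3m$. So
(\ref{eq:n}) has an integer solution with $0\le y<3m$. Then
$0\le2y^3<54m^3$, which gives $0<3mQ\le96m^3$.\qed

Two tasks remain. We must choose a class for $m\bmod72$ that makes (A) apply
to~$Q$, and we must find an admissible $m$ of the right size in that class.

\vspace*{2ex}
{\large\bf 4 Choice of residue class}

{\bf Lemma 2.} {\em For each integer $n$ there is an integer $a$, coprime
to~$6$, such that every integer solution of (\ref{eq:n}) with
$m\equiv a\bmod72$ has $Q\not\equiv1\bmod8$ and $Q\not\equiv0,6\bmod9$.}

{\em Proof}\/: We prescribe invertible classes for $m$ modulo $8$ and
modulo $9$ separately.

If $n$ is even then $Q$ is even for every odd~$m$. If $n$ is odd, require
$3m\equiv n\bmod8$. Then $Q\equiv1\bmod8$ would turn (\ref{eq:n}) into
$2y^3\equiv4\bmod8$, which is impossible.

If $n\not\equiv\pm1\bmod9$, require $m\equiv-1\bmod9$ when $n\equiv3\bmod9$,
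and $m\equiv1\bmod9$ otherwise. Then
$$
2y^3+3mQ\equiv n-m^3\not\equiv0,\pm2\bmod9.
$$
Since $2y^3\equiv0$ or $\pm2\bmod9$, it follows that $3\nmid Q$.

If $n\equiv\pm1\bmod9$, then $n\equiv r^3\bmod27$ for some $r$ coprime to~$3$,
because $(3k\pm1)^3\equiv9k\pm1\bmod27$. Require $-2m\equiv r\bmod9$.
Then $n\equiv-8m^3\bmod27$, so
$$
2y^3+3mQ\equiv-180m^3\equiv9m\bmod27.
$$
Hence $3\mid y$, so $27\mid y^3$, and therefore $Q\equiv3\bmod9$.\qed

\vspace*{2ex}
{\large\bf 5 Conclusion}

{\bf Lemma 3.} {\em For every real $t\ge2.2\cdot10^{10}$ and every integer
$a$ coprime to~$6$, there is an admissible $m$ with}
\begin{equation}\label{eq:m}
m\equiv a\bmod72,\qquad m\le t\le1.058\,m.
\end{equation}

This implies the Theorem. By (B) we need only represent $4n$ when
$4n>10^{34}$, and then $t=(n/226)^{1/3}$ exceeds $2.2\cdot10^{10}$.
Take $a$ from Lemma~2 and $m$ from Lemma~3. Since $226\cdot1.058^3<268$,
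Proposition~1 provides $y$ and~$Q$. By Lemma~2 and (A), this $Q$ has the form
$2X^2+2Y^2+3Z^2$, and Lemma~1 applies.

{\em Proof of Lemma 3}\/: Say that an admissible integer $D$ {\em covers}\/
an interval if, for every $t$ in the interval and every $a$ coprime to~$6$,
some divisor $m$ of $D$ satisfies~(\ref{eq:m}). A covered interval can be
lengthened as follows.
\begin{itemize}
\item[$(*)$] If $D$ covers $[T,RT]$, and $q\le R$ is a prime $\equiv5\bmod6$
not dividing $D$, then $Dq$ covers $[T,qRT]$.
\end{itemize}
Indeed, if $RT<t\le qRT$ then $t/q$ lies in $[T,RT]$. Take a divisor of $D$
that works for $t/q$ and the class $aq^{-1}\bmod72$, and multiply it by~$q$.

The starting point is the following statement, which we verify below.

{\bf Sublemma.} {\em For some positive $T<2.2\cdot10^{10}$, the interval
$[T,20T]$ is covered by an admissible $D$ whose prime factors are
$5$, $11$, $23$, $47$ and twenty-seven primes greater than $100$.}

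Put $E=17D$. We claim that there are arbitrarily large integers $P$ such that
$EP$ is admissible and covers $[T,340PT]$; this proves Lemma~3.
By $(*)$, the value $P=1$ has this property. Given any such $P$, consider
the $55$ numbers
$$
6jP-1\qquad(1\le j\le55).
$$
All are coprime to~$P$. A prime factor $p$ of $E$ does not divide $6P$, so it
divides at most $\lceil55/p\rceil$ of them. Thus at most
$$
11+5+4+3+2+27=52
$$
of them share a factor with~$E$, and one of them is coprime to $EP$.
Being $\equiv5\bmod6$, that number has a prime factor $q\equiv5\bmod6$,
and $q<330P$. By $(*)$ we may replace $P$ by $Pq$, and the claim
follows.\qed

{\em Proof of the Sublemma}\/: The twelve primes
\begin{equation}\label{eq:twelve}
\begin{gathered}
9437,\ 9371,\ 9377,\ 9311,\ 9461,\ 9467,\\
9473,\ 9479,\ 9413,\ 9419,\ 9497,\ 9431
\end{gathered}
\end{equation}
are congruent, in this order, to $5,11,17,\ldots,71\bmod72$. Each of them,
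say $u$, satisfies $u\le9497<1.02\,u$. These primes will fix the residue
class of~$m$. Its size will be fixed by eighteen more primes $\equiv5\bmod6$:
$$
\begin{array}{c|l|l}
i&\mbox{row $i$}&r_i\\ \hline
1&167,\ 173,\ 179&1.037\\
2&251,\ 269,\ 293,\ 317,\ 347,\ 383,\ 419,\ 461,\ 509&1.11\\
3&11,\ 23,\ 47,\ 101,\ 227,\ 503&2.25
\end{array}
$$
Let $D$ be $5$ times the product of all thirty primes, and put
$$
A=9497\cdot167\cdot251\cdot11=4378943239,\qquad T=5A<2.2\cdot10^{10}.
$$

Write $f_i$ for the first entry of row~$i$, and set $r_4=100$. In row $i$,
each entry after the first is at most $r_i$ times its predecessor, and $r_i$
times the last entry exceeds $r_{i+1}f_i$. So any $s\in[1,r_{i+1}]$ can be
written as $(p/f_i)s'$ with $p$ in row $i$ and $s'\in[1,r_i]$: take the
largest entry $p\le f_is$.

Given $t\in[A,100A]$, start from $s=t/A$ and apply this for $i=3,2,1$ in
turn. We obtain a product $v$ of three primes, one from each row, with
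$$
9497\,v\le t\le1.037\cdot9497\,v.
$$
As $1.037\cdot1.02<1.058$, every $u$ in (\ref{eq:twelve}) satisfies
$uv\le t\le1.058\,uv$. Since $v\equiv5\bmod6$, the twelve divisors $uv$
of $D/5$ represent all the classes mod~$72$ that are $\equiv1\bmod6$.

Finally let $t\in[T,20T]=[5A,100A]$. The preceding paragraph handles every
$a\equiv1\bmod6$. Applying it to $t/5$ and multiplying the resulting divisors
by $5$ handles every $a\equiv5\bmod6$. This proves the Sublemma, and with it
the Theorem.\qed

{\em Remark}\/: A longer list lets us use (B) only up to the bound
$2.5\cdot10^{26}$ of~\cite{BRZ}. A table of the primes below $64000$ shows
that every real number in $[1163,\,55\cdot1163]$ lies in $[v,1.037v]$ for
some prime $v\equiv5\bmod6$ that is at least $1163$ and is not
in~(\ref{eq:twelve}). Use these primes in place of the products $v$ above,
and put $A'=9497\cdot1163$. The same argument gives an admissible integer
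covering $[5A',55A']$, and $(*)$ with $q=11$ and then $q=17$ extends this
interval beyond $2.2\cdot10^{10}$. So Lemma~3 holds for all $t\ge5A'$, and
the construction succeeds whenever $4n\ge904(5A')^3$, a number less than
$1.6\cdot10^{26}$.

\begin{small}
\begin{thebibliography}{99}

\bibitem{BRZ} Bertault, F., Ramar\'e, O., and Zimmermann, P.:
On sums of seven cubes. {\em Math.\ Comp.} {\bf 68} (1999), 1303--1310.

\bibitem{BE} Boklan, K.D., and Elkies, N.D.:
Every multiple of 4 except 212, 364, 420, and 428 is the sum of seven cubes.
arXiv:0903.4503 (2009).

\bibitem{DHL} Deshouillers, J.-M., Hennecart, F., and Landreau, B.:
7373170279850 (with an appendix by I.G.P.~Purnaba).
{\em Math.\ Comp.} {\bf 69} (2000), 421--439.

\bibitem{Dickson} Dickson, L.E.:
{\em Modern Elementary Theory of Numbers.} University of Chicago Press, 1939.

\bibitem{Elkies} Elkies, N.D.:
Every even number greater than 454 is the sum of seven cubes.
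arXiv:1009.3983 (2010).

\bibitem{Jacobi} Jacobi, C.G.J.:
\"Uber die Zusammensetzung der Zahlen aus ganzen positiven Cuben.
{\em J.\ reine angew.\ Math.} {\bf 42} (1851), 41--69.

\bibitem{Linnik} Linnik, U.V.:
On the representation of large numbers as sums of seven cubes.
{\em Mat.\ Sbornik} {\bf 12} (1943), 218--224.

\bibitem{Ram} Ramar\'e, O.:
An explicit result of the sum of seven cubes.
{\em Manuscripta Math.} {\bf 124} (2007), 59--75.

\bibitem{RR} Ramar\'e, O., and Rumely, R.:
Primes in arithmetic progressions.
{\em Math.\ Comp.} {\bf 65} (1996), 397--425.

\bibitem{Siksek} Siksek, S.:
Every integer greater than 454 is the sum of at most seven positive cubes.
{\em Algebra Number Theory} {\bf 10} (2016), 2093--2119.

\bibitem{Ten} Tenenbaum, G.:
Sur un probl\`eme de crible et ses applications.
{\em Ann.\ Sci.\ \'Ecole Norm.\ Sup.} (4) {\bf 19} (1986), 1--30.

\end{thebibliography}
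\end{small}

\end{document}
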